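\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\textnormal{\textsc{f}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\rho}{\varrho}

\title[A short proof of the general smoothing inequality]
{A short proof of the general smoothing inequality\\ for disordered polymers}
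\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna and den Hollander showed that a tilt and a shift of the disorder have
asymptotically the same effect on the free energy, and deduced a smoothing inequality
with a sharp constant at weak disorder. We derive their comparison from an inequality
for one real random variable, which is proved with the mean value theorem and then
applied at each site in turn. The comparison holds in every finite volume and on a
larger set of parameters. We also give a complete proof of the smoothing inequality,
which uses no ergodic theorem.
\end{abstract}

\maketitle


\section{Introduction and main results}

Quenched disorder can make a phase transition more regular. For polymer models this is
expressed by the \emph{smoothing inequality} of Giacomin and Toninelli \cite{GT1},
\cite{GT2}, according to which the free energy grows at most quadratically beyond the
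critical point. Caravenna and den Hollander \cite{CdH} obtained the inequality for all
disorder laws with exponential moments near the origin, with the optimal constant in the
limit of weak disorder. Their main theorem, on which this rests, compares two ways of
biasing the disorder. The aim of this note is to give a short proof of that theorem and
of the smoothing inequality.

We recall the motivating models in Section~\ref{sec:mot}, the hypotheses in
Section~\ref{sec:ass} and the free energy in Section~\ref{sec:fe}. The theorems are
stated in Section~\ref{sec:res}, and our argument is compared with earlier ones in
Section~\ref{sec:disc}. Sections~\ref{sec:tilt}--\ref{sec:shift} contain the proofs,
which rely on no result from the cited papers. Section~\ref{sec:comp}, where the main
theorem is proved, is independent of Section~\ref{sec:tilt}.

\subsection{Motivation}\label{sec:mot}

Let $(S_n)_{n\ge0}$ be a Markov chain started at a state $0$, whose return time to $0$
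has a polynomial tail. A polymer with monomers $(n,S_n)$, charges $\omega_n$ and
potential $\varphi$ has partition function
\begin{equation}\label{eq:polymer}
Z_{N,\omega,\beta,h}
=\e\Big[e^{\sum_{n=1}^N(h+\beta\omega_n)\varphi(S_n)}\,\mathbf 1_{\{S_N=0\}}\Big].
\end{equation}
The standard examples are the \emph{pinning model}, where $\varphi$ is the indicator of
$\{0\}$, and the \emph{copolymer model}, where it is the indicator of a half-line
(see \cite{Gia}). Without disorder, their localization transition in $h$ may be of first
order. The smoothing inequality excludes this when $\beta>0$.

\subsection{Assumptions}\label{sec:ass}

We work in the abstract setting of \cite{CdH}, with $\N=\{1,2,\ldots\}$.

\begin{assumption}[Disorder]\label{ass:dis}
Under $\bbP$, the real random variables $\omega=(\omega_n)_{n\in\N}$ are i.i.d.\ with
mean $0$ and variance $1$. For some $t_0\in(0,\infty]$, the function
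$\M(t):=\bbE[e^{t\omega_1}]$ is finite on $(-t_0,t_0)$.
\end{assumption}

For $|\delta|<t_0$, the \emph{tilted law} $\bbP_\delta$ is the product law whose marginal
and mean are
\begin{equation}
\bbP_\delta(\omega_1\in\dd x):=\frac{e^{\delta x}}{\M(\delta)}\,\bbP(\omega_1\in\dd x),
\qquad m_\delta:=\bbE_\delta[\omega_1]=(\log\M)'(\delta).
\end{equation}
Its relative entropy per site with respect to $\bbP$ is
\begin{equation}\label{eq:H}
H(\delta):=\delta m_\delta-\log\M(\delta)=\int_0^\delta s\,(\log\M)''(s)\,\dd s
=:\tfrac12B_\delta\,\delta^2 .
\end{equation}
With $B_0:=1$, the function $\delta\mapsto B_\delta$ is positive and continuous.

\begin{assumption}[Partition function, I]\label{ass:I}
For $N\in\N$, $\beta\ge0$ and $h\in\R$:
\begin{enumerate}
\item $Z_{N,\omega,\beta,h}\in[0,\infty)$ is a measurable function of
$(h+\beta\omega_n)_{1\le n\le N}$.
\item $Z_{N+N',\omega,\beta,h}\ge Z_{N,\omega,\beta,h}\,Z_{N',\theta^N\omega,\beta,h}$
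for all $N'\in\N$, where $(\theta^N\omega)_n:=\omega_{N+n}$.
\item For some exponent $\gamma\in(0,\infty)$ and some period $d\in\N$,
\begin{equation}\label{eq:poly}
Z_{N,\omega,\beta,h}\ge c_{\beta,h}(\omega)\,N^{-\gamma}\qquad\text{whenever }N\in d\N,
\end{equation}
where $\bbE_\delta[\log c_{\beta,h}(\omega)]>-\infty$ for all $|\delta|<t_0$.
\end{enumerate}
\end{assumption}

\noindent
In \cite{CdH} the set $d\N$ is only called a subsequence, but the proof given there uses
\eqref{eq:poly} at all multiples of a block length. Item~4 of Section~\ref{sec:disc}
shows that an arbitrary subsequence would not do. The main theorem does not involve
Assumption~\ref{ass:I}.

\subsection{Free energy}\label{sec:fe}

The free energies in finite and infinite volume are
\begin{equation}\label{eq:fe}
\f_N(\beta,h;\delta):=\frac1N\,\bbE_\delta[\log Z_{N,\omega,\beta,h}],
\qquad
\f(\beta,h;\delta):=\limsup_{N\to\infty}\f_N(\beta,h;\delta).
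\end{equation}
Under Assumption~\ref{ass:I} we have $\f\ge0$, by \eqref{eq:poly}. A smoothing inequality
bounds the speed at which $\f$ can leave the value $0$ when $\delta$ or $h$ is varied.

\subsection{Main results}\label{sec:res}

The three statements below are Theorems~1.5, 1.8 and~1.9 of \cite{CdH}, the second in a
stronger form.

\subsubsection{$\bullet$ Tilting}

For a tilt, the bound is given by the relative entropy.

\begin{theorem}[Smoothing for a tilt]\label{th:tilt}
Let Assumptions~{\rm\ref{ass:dis}} and~{\rm\ref{ass:I}} hold, and let $\beta>0$ and
$h\in\R$ satisfy $\f(\beta,h;0)=0$. Then
\begin{equation}\label{eq:tilt}
0\le\f(\beta,h;\delta)\le\gamma H(\delta)=\frac\gamma2\,B_\delta\,\delta^2
\qquad\text{for }|\delta|<t_0 .
\end{equation}
\end{theorem}

\subsubsection{$\bullet$ Shifting}

Tilting a standard Gaussian law by $\delta$ translates it by $\delta$, so that
$\f(\beta,h;\delta)=\f(\beta,h+\beta\delta;0)$ for Gaussian disorder. The main theorem is
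a substitute for this identity. It applies to any system of bounded non-negative spins
in a random field, and in particular to \eqref{eq:polymer} with $\varphi$ bounded and
non-negative.

\begin{assumption}[Partition function, II]\label{ass:II}
There is an $s_0\in(0,\infty)$ such that, for each $N\in\N$,
\begin{equation}\label{eq:Z}
Z_{N,\omega,\beta,h}=\e_N\Big[e^{\sum_{n=1}^N(h+\beta\omega_n)\sigma_n}\Big],
\end{equation}
where $\e_N$ is the integral on a finite measure space $(\Omega_N,\mathcal F_N,\p_N)$,
and $\sigma_1,\ldots,\sigma_N$ are measurable functions with $0\le\sigma_n\le s_0$
almost everywhere.
\end{assumption}

\begin{theorem}[Comparison of tilting and shifting]\label{th:main}
Let Assumptions~{\rm\ref{ass:dis}} and~{\rm\ref{ass:II}} hold, and put
$\cD:=\{(\beta,\delta)\colon\beta\ge0,\ \beta s_0+|\delta|<t_0\}$. There are continuous
functions $0<C^-_{\beta,\delta}\le C^+_{\beta,\delta}<\infty$ on $\cD$, with
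$C^\pm_{0,0}=1$ and $\delta\mapsto C^\pm_{\beta,\delta}\,\delta$ strictly increasing,
such that
\begin{equation}\label{eq:main}
\f\big(\beta,h+C^-_{\beta,\delta}\,\beta\delta;0\big)\le\f(\beta,h;\delta)
\le\f\big(\beta,h+C^+_{\beta,\delta}\,\beta\delta;0\big)
\end{equation}
for all $h\in\R$ and all $(\beta,\delta)\in\cD$ with $\delta\ge0$. For $\delta\le0$ both
inequalities are reversed. The same holds with $\f_N$ in place of $\f$, for every
$N\in\N$.
\end{theorem}

\noindent
The set $\cD$ contains the range $\beta,|\delta|<\min\{\frac{t_0}2,\frac{t_0}{2s_0}\}$
treated in \cite{CdH}. The growth condition on $\p_N(\Omega_N)$ imposed there makes $\f$
finite, which we do not need.

\subsubsection{$\bullet$ Smoothing}

The first inequality in \eqref{eq:main} turns \eqref{eq:tilt} into a bound in the
variable $h$.

\begin{theorem}[Smoothing for a shift]\label{th:shift}
Let Assumptions~{\rm\ref{ass:dis}}, {\rm\ref{ass:I}} and~{\rm\ref{ass:II}} hold. There
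are an $\epsilon>0$ and a continuous function
$A\colon[0,\epsilon)\times(-\epsilon,\epsilon)\to(0,\infty)$ with $A_{0,0}=1$ such that,
whenever $\beta\in(0,\epsilon)$ and $h\in\R$ satisfy $\f(\beta,h;0)=0$,
\begin{equation}\label{eq:shift}
0\le\f(\beta,h+t;0)\le\frac{\gamma}{2\beta^2}\,A_{\beta,t/\beta}\,t^2
\qquad\text{for }|t|<\beta\epsilon .
\end{equation}
\end{theorem}

\subsection{Discussion}\label{sec:disc}

We explain what is simplified and what is borrowed.

\medskip\noindent\textbf{1.}
The proof of Theorem~\ref{th:main} in \cite{CdH}, which refines \cite{GT1}, confines
$N^{-1}\sum_n\sigma_n$ to an interval $[a,b]$, so that the derivatives of the free energy
in $h$ and $\delta$ can be bounded and integrated separately. This requires restricted
free energies, a variational formula that recovers $\f$ from them, a separate analysis
at density zero, and limiting arguments that remove an error factor $b/a$. None of these
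appears here. We show that the tilted law of \emph{one} charge lies between two
translates of the original law, when tested against a suitable class of functions
(Lemma~\ref{lem:one}). To do so we increase the tilt and decrease the shift at the same
time, so that only the sign of a derivative matters. The theorem then follows from
Fubini's theorem.

\medskip\noindent\textbf{2.}
Two ingredients come from \cite[Section~3.3]{CdH}: the observation that changing
$\omega_n$ by $r$ changes the Gibbs mean of $\sigma_n$ by a factor at most
$e^{\beta s_0|r|}$, and the use of $m_\delta$ as a reference point. Exchanging independent
variables one at a time is Lindeberg's device \cite{Lin}. Lemma~\ref{lem:one} is a
comparison in a stochastic order defined by bounds on $u''/u'$, a notion due to Meyer
\cite{Mey}; see Nguyen \cite{Ngu} for other uses of stochastic orders in disordered
systems. Our proof of Theorem~\ref{th:tilt} is the rare stretch strategy of \cite{Mon},
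\cite{BG}, \cite{GT1}, \cite{GT2}. We recast it as a tail bound on the partition
function, which removes the appeals in \cite{CdH} to Kingman's theorem and to the law of
large numbers.

\medskip\noindent\textbf{3.}
The closest later work known to us is by Giacomin and Zamparo \cite[Theorem~1.5 and
Section~2]{GZ}. They already control a shift by a tilt directly, without the convex
conjugate of the free energy, and obtain smoothing for pinning models at every disorder
strength. Their theorem is one-sided and its constant is unspecified, so it does not
contain Theorems~\ref{th:main} and~\ref{th:shift}. The value $A_{0,0}=1$ is what is needed
in \cite{BCPSZ} to locate the critical curves at weak disorder. In
Remark~\ref{rem:strong} we obtain smoothing at every disorder strength in a few lines,
for all models satisfying Assumptions~\ref{ass:I} and~\ref{ass:II}.

\medskip\noindent\textbf{4.}
Theorem~\ref{th:tilt} fails if $d\N$ in \eqref{eq:poly} is replaced by an arbitrary
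subsequence. Take Gaussian disorder, and let $Z_{N,\omega,\beta,h}$ be the total weight of
the tilings of $\{1,\ldots,N\}$ by singletons $\{n\}$, of weight $e^{h+\beta\omega_n}$,
and by intervals of length $256^j$, of weight $4^{-j}$, $j\in\N$. Properties (1) and (2)
hold, and \eqref{eq:poly} holds with $\gamma=\frac14$ along $N=256^j$. At
$(\beta,h)=(1,-1)$ the mean weights of the tiles add up to $e^{-1/2}+\frac13<1$, so
$\bbE[Z_{N,\omega,1,-1}]\le1$ and $\f(1,-1;0)=0$. Yet the tiling by singletons gives
$\f(1,-1;2)\ge1>\frac12=\gamma H(2)$.


\section{Smoothing for a tilt: proof of Theorem~\ref{th:tilt}}\label{sec:tilt}

Fix $\beta,h$ with $\f(\beta,h;0)=0$ and omit them from the subscripts. Let
$\kappa:=\bbE[(\log c(\omega))^-]$, which is finite.

\subsection{Rare stretches as a tail bound}

\begin{lemma}\label{lem:tail}
For $\ell\in d\N$, the variable $W_\ell:=\ell^{-1}(e^{-\kappa}Z_{\ell,\omega})^{1/\gamma}$
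satisfies $\bbP(W_\ell\ge w)\le1/w$ for all $w>0$.
\end{lemma}

\begin{proof}
We may assume that $p:=\bbP(W_\ell\ge w)>0$. Cut $\N$ into blocks of length $\ell$, and
call the $i$-th block \emph{good} if $W_\ell(\theta^{(i-1)\ell}\omega)\ge w$. Let $G_i$ be
the indicator of this event, put $G_0:=1$, and for $i\ge0$ define
\[
T_i:=\min\{k\ge1\colon G_{i+k}=1\},\qquad
R_i:=\big(\log c(\theta^{i\ell}\omega)\big)^-+\gamma\log(\ell T_i)\ge0 .
\]
Split the first $n$ blocks into good blocks and maximal runs of bad blocks. Each run
starts right after an index $i$ with $G_i=1$, and has length at most $\ell T_i$.
Properties (2) and (3) in Assumption~\ref{ass:I} therefore give
\begin{equation}\label{eq:blocks}
\log Z_{n\ell,\omega}\ge\sum_{i=1}^nG_i\big(\kappa+\gamma\log(\ell w)-R_i\big)-R_0 .
\end{equation}
Since $R_i$ depends only on $(\omega_j)_{j>i\ell}$, it is independent of $G_i$. Since
$\bbE[T_i]=1/p$, Jensen's inequality gives $\bbE[R_i]\le\kappa+\gamma\log(\ell/p)$. Take
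expectations in \eqref{eq:blocks}, divide by $n\ell$ and let $n\to\infty$. This yields
$0=\f(\beta,h;0)\ge(\gamma p/\ell)\log(pw)$, so $pw\le1$.
\end{proof}

\begin{remark}
For the pinning model, the natural form of \eqref{eq:poly} has an extra factor
$e^{h+\beta\omega_N}$. This only adds $\bbE|h+\beta\omega_1|$ to $\kappa$. Indeed, a bad
run ends at a site $j\ell$ with $j=n$ or $G_{j+1}=1$, and $\omega_{j\ell}$ is independent
of $G_{j+1}$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:tilt}}

Let $\rho\in(0,1)$ and $\ell\in d\N$. Lemma~\ref{lem:tail} gives
$\bbE[W_\ell^\rho]\le1+\int_1^\infty y^{-1/\rho}\,\dd y=1/(1-\rho)$. The density
$L:=\prod_{n=1}^\ell\big(e^{\delta\omega_n}/\M(\delta)\big)$ satisfies
$\bbE_\delta[\log L]=\ell H(\delta)$, so by Jensen's inequality
\begin{equation}
\rho\,\bbE_\delta[\log W_\ell]-\ell H(\delta)
=\bbE_\delta\big[\log(W_\ell^\rho/L)\big]
\le\log\bbE[W_\ell^\rho]\le\log\frac1{1-\rho}.
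\end{equation}
Hence $\f_\ell(\beta,h;\delta)\le\gamma H(\delta)/\rho+o(1)$ as $\ell\to\infty$ in $d\N$.
Property (2) gives $\f_N\le\f_{dN}$ for every $N$, and so
$\f(\beta,h;\delta)\le\gamma H(\delta)/\rho$. Let $\rho\uparrow1$. The lower bound
$\f\ge0$ was noted in Section~\ref{sec:fe}.
\qed


\section{Comparison of tilting and shifting: proof of Theorem~\ref{th:main}}
\label{sec:comp}

\subsection{Notation}

For $\lambda\ge0$, let $\cU_\lambda$ be the class of $C^1$ functions $u\colon\R\to\R$
with bounded derivative such that
\begin{equation}\label{eq:class}
0\le u'(y)\le e^{\lambda|y-x|}\,u'(x)\qquad\text{for all }x,y\in\R .
\end{equation}
This class is invariant under translations of the argument. For real $\lambda,s$ with
$|\lambda|+|s|<t_0$, write $\xi:=\omega_1-m_s$ and
\begin{equation}\label{eq:K}
K(\lambda,s):=\frac{\bbE_s[\xi^2e^{\lambda|\xi|}]}{\bbE_s[e^{-\lambda|\xi|}]}\in(0,\infty).
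\end{equation}
The function $K$ is continuous by dominated convergence, it is increasing in $\lambda$,
and $K(0,0)=1$. Therefore the functions on $\cD$ defined by
\begin{equation}\label{eq:C}
C^\pm_{\beta,\delta}:=\int_0^1K(\pm\beta s_0,r\delta)\,\dd r,
\qquad\text{so that}\qquad
C^\pm_{\beta,\delta}\,\delta=\int_0^\delta K(\pm\beta s_0,r)\,\dd r,
\end{equation}
are positive, ordered, continuous and equal to $1$ at the origin, and
$C^\pm_{\beta,\delta}\,\delta$ is strictly increasing in $\delta$. It remains to prove
\eqref{eq:main}.

\subsection{An inequality in one variable}

\begin{lemma}\label{lem:one}
Let $\lambda\ge0$ and $\lambda+|\delta|<t_0$, and put
$a^\pm:=\int_0^\delta K(\pm\lambda,r)\,\dd r$. If $\delta\ge0$, then
\begin{equation}\label{eq:one}
\bbE[u(\omega_1+a^-)]\le\bbE_\delta[u(\omega_1)]\le\bbE[u(\omega_1+a^+)]
\qquad\text{for all }u\in\cU_\lambda .
\end{equation}
If $\delta\le0$, then both inequalities are reversed.
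\end{lemma}

\begin{proof}
For $s$ between $0$ and $\delta$, set
\[
g_\pm(s):=\bbE_s\Big[u\Big(\omega_1+\int_s^\delta K(\pm\lambda,r)\,\dd r\Big)\Big].
\]
Then $g_\pm(0)=\bbE[u(\omega_1+a^\pm)]$ and $g_\pm(\delta)=\bbE_\delta[u(\omega_1)]$. For
either sign of $\delta$, it thus suffices to show that $g_+'\le0\le g_-'$.

Fix $s$ and the sign $\pm$, and let $v\in\cU_\lambda$ be the translate of $u$ that appears
in $g_\pm(s)$. Since $u'$ is bounded, we may differentiate under the integral. The
density $e^{s\omega_1}/\M(s)$ has logarithmic derivative $\xi$, and $\bbE_s[\xi]=0$, so
\begin{equation}\label{eq:der}
g_\pm'(s)=\bbE_s\big[\xi\,\big(v(\omega_1)-v(m_s)\big)\big]
-K(\pm\lambda,s)\,\bbE_s[v'(\omega_1)] .
\end{equation}
By the mean value theorem, $v(\omega_1)-v(m_s)=\xi\,v'(y)$ for some $y$ with
$|y-m_s|\le|\xi|$. Put $q:=v'(m_s)$. By \eqref{eq:class}, both $v'(y)$ and $v'(\omega_1)$
lie between $qe^{-\lambda|\xi|}$ and $qe^{\lambda|\xi|}$. Hence, by \eqref{eq:K},
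\begin{align*}
g_+'(s)&\le q\,\big(\bbE_s[\xi^2e^{\lambda|\xi|}]
-K(\lambda,s)\,\bbE_s[e^{-\lambda|\xi|}]\big)=0,\\
g_-'(s)&\ge q\,\big(\bbE_s[\xi^2e^{-\lambda|\xi|}]
-K(-\lambda,s)\,\bbE_s[e^{\lambda|\xi|}]\big)=0.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Fix $N\in\N$, $h\in\R$ and $(\beta,\delta)\in\cD$, and take $\lambda:=\beta s_0$, so that
$a^\pm=C^\pm_{\beta,\delta}\,\delta$. If $\p_N(\Omega_N)=0$, then $\f_N\equiv-\infty$ and
the inequalities for $\f_N$ are trivial. Otherwise, let
$\Phi(x):=\log Z_{N,x,\beta,h}$ for $x\in\R^N$.

\medskip\noindent\textbf{1.}
As a function of any one coordinate, $\Phi$ belongs to $\cU_\lambda$. Indeed,
\begin{equation}
\frac{\partial\Phi}{\partial x_n}(x)
=\frac{\e_N\big[\beta\sigma_n\,e^{\sum_i(h+\beta x_i)\sigma_i}\big]}
{\e_N\big[e^{\sum_i(h+\beta x_i)\sigma_i}\big]}\in[0,\lambda].
\end{equation}
Since $0\le\beta\sigma_n\le\lambda$, raising $x_n$ by $r\ge0$ multiplies the numerator
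and the denominator by factors in $[1,e^{\lambda r}]$. Their ratio is multiplied by a
factor in $[e^{-\lambda r},e^{\lambda r}]$, which is \eqref{eq:class}.

\medskip\noindent\textbf{2.}
Let $\mu$ be the law of $\omega_1$ under $\bbP_\delta$, and $\nu_\pm$ the law of
$\omega_1+a^\pm$ under $\bbP$. Being Lipschitz, $\Phi$ is integrable under any product of
these laws. Suppose that $\delta\ge0$. By Step~1, Lemma~\ref{lem:one} and Fubini's
theorem, the integral of $\Phi$ cannot decrease when one factor $\nu_-$ is replaced by
$\mu$, or one factor $\mu$ by $\nu_+$. After $N$ replacements of each kind, we have
\begin{equation}
\int\Phi\,\dd\nu_-^{\otimes N}\le\int\Phi\,\dd\mu^{\otimes N}
\le\int\Phi\,\dd\nu_+^{\otimes N}.
\end{equation}
For $\delta\le0$ all these inequalities are reversed. Adding $a^\pm$ to every charge
amounts to adding $\beta a^\pm$ to $h$, so division by $N$ gives the claim for $\f_N$.
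Taking the $\limsup$ gives it for $\f$.
\qed


\section{Smoothing for a shift: proof of Theorem~\ref{th:shift}}\label{sec:shift}

Choose $\epsilon>0$ such that $[0,\epsilon]\times[0,2\epsilon]\subset\cD$ and
$C^-\ge\frac12$ on this rectangle. For $\beta\in[0,\epsilon)$ and $|r|<\epsilon$, put
\begin{equation}
k:=\min_{0\le s\le2|r|}C^-_{\beta,s},\qquad
\delta:=\frac{|r|}{k},\qquad
A_{\beta,r}:=\frac{B_\delta}{k^2}.
\end{equation}
Then $A$ is positive and continuous, and $A_{0,0}=1$. Since $k\ge\frac12$, we have
$\delta\le2|r|$, and hence $C^-_{\beta,\delta}\,\delta\ge k\delta\ge r$. By \eqref{eq:Z},
$\f$ is non-decreasing in $h$. If $\beta>0$ and $\f(\beta,h;0)=0$, then
Theorems~\ref{th:main} and~\ref{th:tilt} give
\begin{equation}\label{eq:chain}
0\le\f(\beta,h+\beta r;0)\le\f\big(\beta,h+C^-_{\beta,\delta}\,\beta\delta;0\big)
\le\f(\beta,h;\delta)\le\frac\gamma2\,B_\delta\,\delta^2=\frac\gamma2\,A_{\beta,r}\,r^2 .
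\end{equation}
This is \eqref{eq:shift} with $t=\beta r$.
\qed

\begin{remark}[Strong disorder]\label{rem:strong}
Under the same assumptions, $\f(\beta,h;0)=0$ implies $\f(\beta,h+t;0)=O(t^2)$ as
$t\downarrow0$ for \emph{every} $\beta>0$. To see this, return to the proof of
Lemma~\ref{lem:one} with any $\lambda\ge0$ and $|s|<t_0$, and write
$\Delta:=v(\omega_1)-v(m_s)$, so that $\xi\Delta\ge0$. By \eqref{eq:class}, $v'$ is
locally Lipschitz with $|v''|\le\lambda v'$ almost everywhere, whence
$v'(\omega_1)\le q+\lambda|\Delta|$. Using this when $|\xi|>1$ and \eqref{eq:class} when
$|\xi|\le1$, we get $v'(\omega_1)\le e^\lambda q+\lambda\xi\Delta$. Since
$\bbE_s[\xi\Delta]\ge q\,\bbE_s[\xi^2e^{-\lambda|\xi|}]$, it follows that
\[
\bbE_s[\xi\Delta]\ge\widetilde K(s)\,\bbE_s[v'(\omega_1)],\qquad
\widetilde K(s):=\Big(\lambda+\frac{e^\lambda}{\bbE_s[\xi^2e^{-\lambda|\xi|}]}\Big)^{-1}.
\]
The function $\widetilde K$ is positive and continuous on $(-t_0,t_0)$, and by
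\eqref{eq:der} we still have $g_-'\ge0$ when it replaces $K(-\lambda,\cdot)$. With
$\lambda=\beta s_0$ and $k:=\frac12\widetilde K(0)$, Steps~1--2 and
Theorem~\ref{th:tilt} then give
$\f(\beta,h+k\beta\delta;0)\le\f(\beta,h;\delta)\le\frac\gamma2B_\delta\delta^2$ for all
small $\delta\ge0$.
\end{remark}


\end{document}
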